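\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate, fullpage, url}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ing}{Ing}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Groups with Sylow subgroups of bounded derived length\\
do not generate the entropy cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
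\maketitle

\begin{abstract}
Chan and Yeung proved that indices of subgroups of finite groups generate the
cone of entropy vectors. We prove that this fails for every class of groups
whose Sylow subgroups have bounded derived length. Earlier results of this kind
concern groups that satisfy the Ingleton inequality. Ours also covers
metabelian groups and matrix groups of bounded dimension, which can violate it
and have been proposed for network coding for that reason. The loss is
polynomial: under suitable functional dependencies among $n$ coordinates, codes
built from such groups fall short of the optimal dimension by a factor of
$n^{\Omega(1)}$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A finite group $G$ with subgroups $G_1,\ldots,G_n$ defines $n$ random
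variables, the cosets $gG_1,\ldots,gG_n$ of a uniformly random $g \in G$. The
variables indexed by a set $S$ have joint entropy
$\log|G : \bigcap_{i \in S} G_i|$. Chan and Yeung~\cite{CY02} showed that, up
to scaling and limits, the joint entropies of any $n$ random variables arise in
this way. Thus a linear inequality holds for entropy if and only if it holds
for logarithms of subgroup indices, and questions about the capacity of
networks turn into questions about finite groups.

The groups used by Chan and Yeung are symmetric groups of growing degree, and
one would like to know whether more structured groups can replace them. Call a
class of finite groups \emph{sufficient} if every homogeneous linear inequality
that holds for the coset variables of groups in the class holds for all random
variables. Abelian groups are not sufficient, since they satisfy the Ingleton
inequality and entropy does not~\cite{Cha07}. The same argument applies to
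$p$-groups of class less than $p$~\cite{Paa13}, to metacyclic
groups~\cite{Cra25}, and to systems of normal subgroups~\cite{KKP21}. The
search for candidates has therefore concentrated on groups that violate the
Ingleton inequality. Mao, Thill and Hassibi~\cite{MH09,MTH12} found violations
in $\PGL_2(q)$ and $\GL_2(q)$ and proposed these groups as a source of network
codes. Boston and Nan~\cite{BN12} found solvable violators. The metabelian
group $A_4 \times A_4$ is one, and Craven~\cite{Cra25} has given infinitely
many supersolvable ones. Paajanen~\cite{Paa13} suggested simple groups as a
better place to look. A finite list of groups is never sufficient, because the
entropy cone is not polyhedral~\cite{Mat07b}. Beyond that, we know of no
earlier result that rules out a class containing an Ingleton violator.

In this paper we rule out a wide range of such classes by a single condition on
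Sylow subgroups. Recall that the derived series of a group $K$ is given by
$K^{(0)} = K$ and $K^{(t+1)} = [K^{(t)},K^{(t)}]$, and that the \emph{derived
length} of a solvable group $K$ is the least $\ell$ with $K^{(\ell)} = \{1\}$.
We define the \emph{Sylow depth} of a finite group, solvable or not, to be the
largest derived length of any of its Sylow subgroups. The groups of Sylow depth
at most $\ell$ are closed under subgroups, quotients and direct products. They
include all solvable groups of derived length at most $\ell$. The finite
subgroups of $\GL_d(F)$ have Sylow depth at most $1 + \log d$ over every field
$F$, because a finite $p$-subgroup is conjugate over the algebraic closure to a
group of unitriangular or of monomial matrices. In particular, the simple
groups of Lie type of bounded rank have bounded Sylow depth.

\subsection{Our results}

Informally, we prove the following. The constants $0 < c < \alpha$ are
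absolute, and $C_\ell$ depends only on $\ell$.

\begin{itemize}
\item
\textbf{(Insufficiency)}
For every $\ell$ there is a linear inequality that holds in all finite groups
of Sylow depth at most $\ell$ and fails for entropy
(Corollary~\ref{cor:separation}).

\item
\textbf{(A polynomial gap)}
For infinitely many $n$ there is a set of functional dependencies among $n$
coordinates with the following property. Codes that obey the dependencies can
have dimension arbitrarily close to $n^{\alpha}$, but a code that obeys them
and is an orbit of a group of Sylow depth at most $\ell$ has dimension at most
$C_\ell\, n^{\alpha - c}$ (Corollary~\ref{cor:gap} and
Theorem~\ref{thm:codes}).

\item
\textbf{(Network coding)}
For every $\ell$ there is an index coding problem whose optimal rate cannot be
approached by group codes of Sylow depth at most $\ell$
(Theorem~\ref{thm:index}).
\end{itemize}

This settles the question of sufficiency for metabelian groups, for nilpotent
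groups of any fixed class, for matrix groups of any fixed dimension, and for
sections of direct products of all of these. It does not settle it for the
class of all nilpotent groups or of all solvable groups. For solvable groups we
obtain $C_\ell = \frac{13}{4}\, 2^\ell$, which shows only that a solvable group
within a constant factor of the optimum has a Sylow subgroup of derived length
$\Omega(\log n)$. We also note that the number of variables in our inequality
grows with $\ell$, and that the constant $c$ is very small.

\subsection{Motivation and contributions}

One motivation is the problem, raised by Thomas, Markin and
Oggier~\cite{TMO12}, of classifying groups by the entropy vectors they produce.
Work on it has mostly compared a given class with the abelian groups. A recent
example is Khazaei's separation of normal subgroups from abelian
groups~\cite{Kha26}. We instead compare a class with all finite groups. This
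needs an inequality that holds in groups where the Ingleton inequality fails.

A second motivation is the design of codes. Linear network codes do not achieve
capacity~\cite{DFZ05}, and neither do abelian group codes~\cite{CG08}. Codes
from $\PGL_2(q)$ or from solvable groups of small derived length are natural
next candidates, and our results show that they do not achieve capacity either.
Groups also supply the extremal examples for database queries under functional
dependencies~\cite{GT17}. The polynomial gap shows how much can be lost, in the
presence of such dependencies, by restricting the group.

\subsection{Overview of proof}

It is tempting to argue along the derived series. Each factor is abelian and so
satisfies the Ingleton inequality, and one would like to add up these
inequalities. This fails because passing to a quotient does not commute with
intersecting subgroups. As Paajanen~\cite{Paa13} explains, the same difficulty
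invalidates an argument of Stancu and Oggier~\cite{SO12} for nilpotent groups.

We measure the failure. When a normal subgroup $N'$ is factored out, the amount
by which an intersection grows is bounded by the total correlation of the
corresponding coset variables of $N'$. We apply this bound to variables that
obey the dependencies of a fixed matroid which is almost entropic and violates
the Ingleton inequality. It follows that each factor of the derived series
either carries little entropy, or sits next to a term of the series whose
variables are correlated on the bases of the matroid. Now add up the entropy
vectors of all terms of the series, giving the $t$-th term weight $2^t$. The
resulting potential function is correlated on the bases by a fixed fraction of
its total value, and the fraction does not depend on the derived length.

Next we substitute the matroid into itself $D$ times. This step follows the
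idea of Blasiak, Kleinberg and Lubetzky~\cite{BKL11}, who amplified gaps
between linear and nonlinear index codes by lexicographic products. The
potential loses a constant factor at each of the $D$ levels. Converting the
potential back to entropy costs a factor of $2^\ell$, which is paid only once.
General codes lose nothing at any level, so the two are separated when $D$ is
large.

Finally, we replace an arbitrary group by the direct product of its Sylow
subgroups. Known bounds on the orders of primitive permutation groups show that
this increases each conditional entropy by at most a constant factor.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All groups are finite, random variables take finitely many values, and
logarithms are to base $2$.

\subsection{Entropy vectors}

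A \emph{polymatroid} on a finite set $V$ is a monotone submodular function $f$
on the subsets of $V$ with $f(\emptyset) = 0$. We write $f(x)$ for $f(\{x\})$
and
\[
f(T \mid S) = f(S \cup T) - f(S).
\]
The \emph{entropy vector} of random variables $(X_x)_{x \in V}$ is the
polymatroid $S \mapsto H(X_S)$. Limits of entropy vectors are called
\emph{almost entropic}. They form a closed convex cone~\cite{ZY97}, the
\emph{entropy cone}.

Let $(G_x)_{x \in V}$ be subgroups of a group $G$. Put
$G_S = \bigcap_{x \in S} G_x$, with $G_\emptyset = G$. For every subgroup
$K \le G$ define
\[
h_K(S) = \log |K : K \cap G_S|.
\]
This is the entropy vector of the cosets $(kG_x)_{x \in V}$ of a uniformly
random $k \in K$. We call $h_G$ a \emph{group vector of $G$}. We have
$h_K(T \mid S) = \log|K \cap G_S : K \cap G_{S \cup T}|$, and intersecting with
a subgroup cannot increase an index. Therefore
\begin{equation}
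\label{eq:monotone}
h_{K'}(T \mid S) \le h_K(T \mid S) \qquad \text{whenever } K' \le K.
\end{equation}

\begin{theorem}[\cite{CY02}]
\label{thm:CY}
If $f$ is almost entropic and $\epsilon > 0$, then there are a group vector $h$
and a number $\lambda > 0$ such that
$|h(S) - \lambda f(S)| \le \epsilon\lambda$ for all $S$.
\end{theorem}

Given four subsets $E_1,E_2,E_3,E_4$ of $V$, write $f_1 = f(E_1)$,
$f_{12} = f(E_1 \cup E_2)$, and so on. The \emph{Ingleton expression} is
\[
\Ing(f) = f_{12} + f_{13} + f_{14} + f_{23} + f_{24}
- f_1 - f_2 - f_{34} - f_{123} - f_{124}.
\]
It is negative for some entropy vectors on four variables; see for
example~\cite{MH09}.

\begin{theorem}[\cite{Cha07}]
\label{thm:ingleton}
If $h$ is a group vector of an abelian group, then $\Ing(h) \ge 0$ for every
choice of the four subsets.
\end{theorem}

We also need the fact that the entropy cone is closed under principal
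extensions.

\begin{theorem}[\cite{Mat07a}; see also \cite{MC16}]
\label{thm:principal}
Let $f$ be almost entropic on $V$, let $L \subseteq V$, and let $z \notin V$.
Extend $f$ to $V \cup \{z\}$ by
\[
f(S \cup \{z\}) = \min\{f(S) + 1,\ f(S \cup L)\} \qquad (S \subseteq V).
\]
Then the extension is almost entropic.
\end{theorem}

We refer to this operation as \emph{adding $z$ freely to $L$}.

\subsection{Some facts about Sylow subgroups}

A \emph{section} of $G$ is a quotient of a subgroup of $G$. Let $\beta(G)$ be
the least $\beta \ge 1$ such that every primitive permutation group of degree
$k \ge 2$ that is isomorphic to a section of $G$ has order at most $k^\beta$.

\begin{theorem}
\label{thm:primitive}
Let $Q$ be a primitive permutation group of degree $k$.
\begin{enumerate}[(1)]
\item
\textup{(\cite{Pal82,Wol82})} If $Q$ is solvable, then $|Q| \le k^{13/4}$.
\item
\textup{(\cite{BCP82})} If no composition factor of $Q$ is an alternating group
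of degree greater than $d$ or a classical group of dimension greater than $d$,
then $|Q| \le k^{b(d)}$, where $b(d)$ depends only on $d$.
\end{enumerate}
\end{theorem}

Part (2), in this form, relies on the classification of finite simple groups.
We do not need it for solvable groups.

\begin{proposition}
\label{prop:beta}
For every $\ell$ there is a number $\beta_\ell$ such that
$\beta(G) \le \beta_\ell$ whenever $G$ has Sylow depth at most $\ell$. If $G$
is solvable, then $\beta(G) \le 13/4$.
\end{proposition}
\begin{proof}
The solvable case is Theorem~\ref{thm:primitive}(1). In general, put
$j = 2^{\ell+1} + 2$. The alternating group $A_j$ contains a copy of the
symmetric group of degree $2^{\ell+1}$, whose Sylow $2$-subgroups have derived
length $\ell+1$. So $A_j$ is not a section of $G$. A simple classical group of
dimension at least $2j+2$ has a section $\PSL_j(q)$ for some $q$, and hence a
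section $A_j$. Thus Theorem~\ref{thm:primitive}(2) applies with $d = 2j+2$ to
every primitive section of $G$.
\end{proof}

\subsection{A matroid that violates the Ingleton inequality}

The next proposition uses the standard expansion of an integer polymatroid into
a matroid~\cite{Hel74,Mat07a}.

\begin{proposition}
\label{prop:matroid}
There is a loopless matroid $M$, with ground set $E$ and rank function $\rk$,
that has the following properties.
\begin{enumerate}[(1)]
\item
The function $\rk$ is almost entropic.
\item
There are $E_1,E_2,E_3,E_4 \subseteq E$ for which $\Ing(\rk) \le -1$.
\item
There is $z \in E$ such that every $e \ne z$ lies in a basis $B$ for which
$z \notin B$ and $(B \setminus \{e\}) \cup \{z\}$ is also a basis.
\end{enumerate}
\end{proposition}
\begin{proof}
The entropy cone on $\{1,2,3,4\}$ has nonempty interior in $\mathbb{R}^{15}$.
Indeed, for each nonempty $T$ we may give one random bit to all the variables
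in $T$ and make the others constant, and the resulting $15$ entropy vectors are
linearly independent. The cone is convex and contains a point with $\Ing < 0$,
so it has a rational interior point with $\Ing < 0$. After scaling we obtain an
almost entropic, integer-valued $f$ with $\Ing(f) \le -1$ and $f(i) \ge 1$ for
all $i$.

For each $i$, add $f(i)$ new elements freely to $\{i\}$, one at a time, and let
$E_i$ be the set of these elements. Each new element has value $1$ and is
determined by $i$. By induction, the first $k$ elements of $E_i$ have joint
value $k$. Hence $f(E_i) = f(i) = f(E_i \cup \{i\})$. By submodularity,
replacing $i$ by $E_i$ in a set does not change the value of $f$, so the
Ingleton expression of $E_1,\ldots,E_4$ is at most $-1$.

Finally, add an element $z$ freely to $L = E_1 \cup \cdots \cup E_4$, and
restrict $f$ to $E = L \cup \{z\}$. The restriction is an integer-valued
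polymatroid with value $1$ on every element, so it is the rank function of a
loopless matroid. Property (1) follows from Theorem~\ref{thm:principal}, and
we have just checked (2). The set $L$ spans $E$, so any $e \in L$ lies in a
basis $B \subseteq L$. The rank of $(B \setminus \{e\}) \cup \{z\}$ is
$\min\{|B|, \rk(L)\} = |B|$, which gives (3).
\end{proof}

We fix such a matroid for the rest of the paper. Let $m = |E|$, let
$r = \rk(E)$, and let $b$ be the number of bases. Write $\cl(I)$ for the
closure of a set $I$. Let $w_e$ be the probability that $e$ lies in a uniformly
random basis, so that $0 \le w_e \le 1$ and $\sum_e w_e = r$. Our absolute
constants are
\[
\kappa = 70 r^2 b, \qquad
\gamma = \frac{1}{3\kappa}, \qquad
c = \frac{\log(1+\gamma)}{\log m}, \qquad
\alpha = \frac{\log r}{\log m}.
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An inequality for groups of bounded Sylow depth}
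%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Notation and definitions}

For a polymatroid $f$ on $E$, define its \emph{error} and its \emph{defect} by
\[
\err(f) = \sum_{I \text{ independent}} f(\cl(I) \mid I),
\qquad
\dft(f) = \sum_{e \in E} w_e f(e) - f(E) + 2\err(f).
\]
Both are linear in $f$.

Fix $D \ge 1$. Our variables are indexed by $V = E^D$, the set of words of
length $D$ over $E$, and we put $n = |V| = m^D$. For a word $v$ of length at
most $D$, let $[v] \subseteq V$ be the set of words that begin with $v$. If
$|v| < D$ and $S \subseteq E$, let $[vS] = \bigcup_{e \in S} [ve]$. In
particular $[vE] = [v]$. The weight of a word $u = e_1 \cdots e_j$ is
$w_u = w_{e_1} \cdots w_{e_j}$, and the empty word has weight $1$. Note that
\[
\sum_{x \in V} w_x = r^D = n^{\alpha}
\qquad \text{and} \qquad
(1+\gamma)^D = n^c.
\]

A polymatroid $f$ on $V$ induces, for each word $v$ with $|v| < D$, a
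polymatroid $f^v$ on $E$ given by $f^v(S) = f([vS])$. Let $\cF_D$ be the list
of \emph{dependencies}
\[
[vI] \to [v\cl(I)] \qquad (|v| < D,\ I \text{ independent in } M),
\]
and put
\[
\Delta(f) = \sum_{|v| < D} \err(f^v) = \sum_{(S \to T) \in \cF_D} f(T \mid S).
\]

\begin{definition}
A \emph{code} is a nonempty set $\cC \subseteq \Sigma^V$, where $\Sigma$ is a
finite alphabet with $|\Sigma| \ge 2$. Its \emph{dimension} is
$\dim \cC = \log|\cC| / \log|\Sigma|$. It \emph{obeys} $S \to T$ if any two
codewords that agree on $S$ also agree on $T$. It is a \emph{$G$-code} if there
are actions of $G$ on $\Sigma$, one for each coordinate, such that $\cC$ is a
single orbit of the resulting action on $\Sigma^V$.
\end{definition}

For example, a linear code is a $G$-code for its own additive group, acting by
translations. If $h$ is the entropy vector of a uniformly random codeword of
any code, then $h(V) = \log|\cC|$ and $h(x) \le \log|\Sigma|$ for all
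$x \in V$. If the code obeys $\cF_D$, then $\Delta(h) = 0$. For a $G$-code, $h$
is the group vector of $G$ defined by the stabilizers of the entries of one
codeword.

\subsection{The inequality for solvable groups}

We first treat groups of bounded derived length.

\begin{theorem}
\label{thm:solvable}
Let $K$ be a solvable group of derived length at most $\ell$. Then every group
vector $h$ of $K$ on $V$ satisfies
\[
h(V) \le 2^\ell \Bigl( n^{-c} \sum_{x \in V} w_x h(x) + 2\Delta(h) \Bigr).
\]
\end{theorem}

The proof uses two lemmas about a single copy of $M$. The first says that a
polymatroid of small defect is close to a multiple of $\rk$. For
$S \subseteq E$, let
\[
t_f(S) = \sum_{e \in S} f(e) - f(S)
\]
be the \emph{total correlation} of $S$. By subadditivity, $t_f$ is nonnegative
and monotone.

\begin{lemma}
\label{lem:rigid}
Let $f$ be a polymatroid on $E$, and let $\delta = b \cdot \dft(f)$. Then
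$\delta \ge 0$, we have $t_f(I) \le \delta$ for every independent set $I$, and
\[
\Bigl| f(S) - \frac{f(E)}{r} \rk(S) \Bigr| \le 6r\delta
\qquad \text{for every } S \subseteq E.
\]
\end{lemma}
\begin{proof}
Every basis has closure $E$. Averaging over the bases $B$ therefore gives
\[
0 \le \frac1b \sum_B t_f(B)
= \sum_{e \in E} w_e f(e) - f(E) + \frac1b \sum_B f(E \mid B)
\le \dft(f) - \err(f).
\]
It follows that $0 \le \err(f) \le \delta$ and that $t_f(B) \le \delta$ for
every basis $B$. Every independent set $I$ lies in a basis, so
\begin{equation}
\label{eq:small}
0 \le t_f(I) \le \delta
\qquad \text{and} \qquad
0 \le f(\cl(I) \mid I) \le \delta.
\end{equation}
Now let $I$ be a maximal independent subset of $S$. Then
$I \subseteq S \subseteq \cl(I)$, and \eqref{eq:small} gives
\begin{equation}
\label{eq:additive}
\Bigl| f(S) - \sum_{e \in I} f(e) \Bigr|
= \bigl| f(S \mid I) - t_f(I) \bigr| \le \delta.
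\end{equation}

Apply \eqref{eq:additive} with $S = E$ to the two bases in
Proposition~\ref{prop:matroid}(3). This shows $|f(e) - f(z)| \le 2\delta$ for
all $e$, and so $|f(e) - f(e')| \le 4\delta$ for all $e,e'$. Averaging over the
elements $e'$ of a basis and using \eqref{eq:additive} again, we get
$|f(e) - f(E)/r| \le 5\delta$. Substituting this into \eqref{eq:additive}, where
$|I| = \rk(S) \le r$, proves the last assertion.
\end{proof}

The second lemma bounds the entropy carried by an abelian section.

\begin{lemma}
\label{lem:section}
Let $(G_e)_{e \in E}$ be subgroups of a group $G$. Let $N \le G$, and let $N'$
be a normal subgroup of $N$ with $N/N'$ abelian. Then
\[
h_N(E) - h_{N'}(E) \le \kappa \bigl( \dft(h_N) + \dft(h_{N'}) \bigr).
\]
\end{lemma}
\begin{proof}
Write $f = h_N$, $f' = h_{N'}$ and $s = f - f'$. Put $N_e = N \cap G_e$ and
$N_S = N \cap G_S$. For every $S$,
\begin{equation}
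\label{eq:iso}
\log|N_S N' : N_S| = \log|N' : N' \cap G_S| = f'(S),
\end{equation}
and so $s(S) = \log|N : N_S N'| \ge 0$. Define
\[
L_S = \bigcap_{e \in S} N_e N'
\qquad \text{and} \qquad
a(S) = \log|N : L_S|,
\]
with $L_\emptyset = N$. Then $a$ is the group vector of the abelian group
$N/N'$ with subgroups $N_e N'/N'$. Hence $\Ing(a) \ge 0$ by
Theorem~\ref{thm:ingleton}.

We compare $a$ with $s$. Since $N_S \le N_S N' \le L_S$, we have
$a(S) \le s(S)$ and
\[
\log|L_S : N_S| = s(S) - a(S) + f'(S).
\]
On the other hand, $N_S$ is the intersection of the subgroups $L_S \cap N_e$
for $e \in S$, and $L_S \le N_e N'$ for these $e$. By \eqref{eq:iso},
\[
\log|L_S : N_S|
\le \sum_{e \in S} \log|L_S : L_S \cap N_e|
\le \sum_{e \in S} \log|N_e N' : N_e|
= \sum_{e \in S} f'(e).
\]
We conclude that
\begin{equation}
\label{eq:compare}
s(S) - t_{f'}(S) \le a(S) \le s(S).
\end{equation}

Let $\delta = b\,(\dft(f) + \dft(f'))$ and $\sigma = s(E)/r \ge 0$.
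Lemma~\ref{lem:rigid}, applied to $f$ and to $f'$, gives
$|s(S) - \sigma \rk(S)| \le 6r\delta$ for all $S$. By \eqref{eq:compare},
$a(S) \le \sigma\rk(S) + 6r\delta$. For a lower bound, let $I$ be a maximal
independent subset of $S$. Then $t_{f'}(I) \le \delta$ by
Lemma~\ref{lem:rigid}, so
\[
a(S) \ge a(I) \ge s(I) - \delta \ge \sigma\rk(S) - 7r\delta.
\]
Thus $|a(S) - \sigma\rk(S)| \le 7r\delta$ for all $S$. The Ingleton expression
has ten terms, so Proposition~\ref{prop:matroid}(2) yields
\[
0 \le \Ing(a) \le \sigma \Ing(\rk) + 70r\delta \le -\sigma + 70r\delta.
\]
Hence $s(E) = r\sigma \le 70r^2\delta$, which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
Let $h$ be defined by subgroups $(K_x)_{x \in V}$ of $K$. We may assume
$\ell \ge 1$. Let $f_t = h_{K^{(t)}}$, so that $f_0 = h$ and $f_\ell = 0$. Our
potential function is the polymatroid
\[
\psi = \sum_{t=0}^{\ell-1} 2^t f_t.
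\]
By \eqref{eq:monotone}, for all $S,T \subseteq V$,
\begin{equation}
\label{eq:psi}
h(S) \le \psi(S)
\qquad \text{and} \qquad
\psi(T \mid S) \le 2^\ell\, h(T \mid S).
\end{equation}

\begin{claim}
\label{claim:step}
For every word $v$ with $|v| < D$,
\[
(1+\gamma)\,\psi([v]) \le \sum_{e \in E} w_e\, \psi([ve]) + 2\err(\psi^v).
\]
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:section} to the subgroups $(K_{[ve]})_{e \in E}$ of $K$,
with $N = K^{(t)}$ and $N' = K^{(t+1)}$. For $0 \le t < \ell$ this gives
\[
f_t^v(E) - f_{t+1}^v(E) \le \kappa \bigl( \dft(f_t^v) + \dft(f_{t+1}^v) \bigr).
\]
Multiply by $2^t$ and sum over $t$. On the left, the coefficient of $f_0^v(E)$
is $1$, and that of $f_t^v(E)$ is $2^{t-1}$ for $1 \le t < \ell$. So the left
side is at least $\frac12 \psi^v(E)$. On the right, the coefficient of
$\dft(f_t^v)$ is at most $\frac32 \kappa\, 2^t$. The defect is linear, and it
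is nonnegative on polymatroids by Lemma~\ref{lem:rigid}. So the right side is
at most $\frac32 \kappa \dft(\psi^v)$. Therefore
$\gamma\,\psi^v(E) \le \dft(\psi^v)$, and the claim follows from the definition
of the defect.
\end{proof}

For $0 \le j \le D$, let $\Psi_j = \sum_{|v| = j} w_v\, \psi([v])$. Multiply
the inequality of Claim~\ref{claim:step} by $w_v \le 1$ and sum over the words
of length $j < D$ to get
\[
\Psi_j \le \frac{\Psi_{j+1}}{1+\gamma} + 2\sum_{|v| = j} \err(\psi^v).
\]
Combining these $D$ inequalities,
\[
\psi(V) = \Psi_0
\le (1+\gamma)^{-D}\,\Psi_D + 2\Delta(\psi)
= n^{-c} \sum_{x \in V} w_x \psi(x) + 2\Delta(\psi).
\]
By \eqref{eq:psi} we have $h(V) \le \psi(V)$, $\psi(x) \le 2^\ell h(x)$ and
$\Delta(\psi) \le 2^\ell \Delta(h)$. This proves the theorem.
\end{proof}

\subsection{The general case}

To remove the assumption of solvability, we compare a group with its Sylow
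subgroups. These may be chosen without regard to the subgroups $G_x$.

\begin{lemma}
\label{lem:sylow}
Let $(G_x)_{x \in V}$ be subgroups of $G$. For each prime $p$ dividing $|G|$,
let $P_p$ be any Sylow $p$-subgroup of $G$, and let $g = \sum_p h_{P_p}$. Then
for all $S,T \subseteq V$,
\[
h_G(S) \le g(S)
\qquad \text{and} \qquad
g(T \mid S) \le \beta(G)\, h_G(T \mid S).
\]
\end{lemma}
\begin{proof}
The group $P_p \cap G_S$ is a $p$-subgroup of $G_S$, so
$|P_p : P_p \cap G_S|$ is at least the $p$-part of $|G : G_S|$. Multiplying
over $p$ gives the first inequality.

For the second, we show that for all subgroups $L \le K \le G$,
\begin{equation}
\label{eq:sylow}
\prod_p |P_p \cap K : P_p \cap L| \le |K : L|^{\beta(G)}.
\end{equation}
The lemma is the case $K = G_S$ and $L = G_{S \cup T}$. Both sides of
\eqref{eq:sylow} are multiplicative along a chain of subgroups from $L$ to $K$,
so we may assume that $L$ is a maximal subgroup of $K$. Then $K$ induces a
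primitive permutation group $Q$ on the cosets of $L$, and
$|Q| \le |K:L|^{\beta(G)}$. The index $|P_p \cap K : P_p \cap L|$ is the size
of the orbit of the coset $L$ under $P_p \cap K$. It is therefore a power of
$p$ that divides $|Q|$. The product of these indices over all $p$ divides
$|Q|$, which proves \eqref{eq:sylow}.
\end{proof}

The vector $g$ is a group vector of the nilpotent group $\prod_p P_p$. In
particular, every group vector of a solvable group is within a factor $13/4$ of
a group vector of a nilpotent group that obeys all the same dependencies.

\begin{theorem}
\label{thm:main}
Let $G$ be a finite group of Sylow depth at most $\ell$, and let
$C_\ell = 2^\ell \beta_\ell$. Then every group vector $h$ of $G$ on $V$
satisfies
\begin{equation}
\label{eq:main}
h(V) \le C_\ell \Bigl( n^{-c} \sum_{x \in V} w_x h(x) + 2\Delta(h) \Bigr).
\end{equation}
If $G$ is solvable, then $C_\ell$ may be replaced by $\frac{13}{4}\,2^\ell$.
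\end{theorem}
\begin{proof}
Let $g = \sum_p h_{P_p}$ as in Lemma~\ref{lem:sylow}. Each $h_{P_p}$ is a group
vector of a group of derived length at most $\ell$. Summing the inequality of
Theorem~\ref{thm:solvable} over $p$ gives
\[
h(V) \le g(V)
\le 2^\ell \Bigl( n^{-c} \sum_{x \in V} w_x g(x) + 2\Delta(g) \Bigr).
\]
By Lemma~\ref{lem:sylow}, $g(x) \le \beta(G) h(x)$ and
$\Delta(g) \le \beta(G)\Delta(h)$. Now apply Proposition~\ref{prop:beta}.
\end{proof}

\begin{corollary}
\label{cor:gap}
If $G$ has Sylow depth at most $\ell$, then every $G$-code that obeys $\cF_D$
has dimension at most $C_\ell\, n^{\alpha - c}$.
\end{corollary}
\begin{proof}
Apply \eqref{eq:main} to a uniformly random codeword, using $\Delta(h) = 0$,
$h(x) \le \log|\Sigma|$ and $\sum_x w_x = n^\alpha$.
\end{proof}

\subsection{Codes of dimension close to $n^\alpha$}

It remains to show that general codes do much better. A code that obeys $\cF_D$
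is determined by the coordinates in $B^D$, for any basis $B$, so its dimension
is at most $r^D = n^\alpha$. This bound can be approached.

\begin{theorem}
\label{thm:codes}
For every $D \ge 1$, there are codes that obey $\cF_D$ and have dimension
arbitrarily close to $n^\alpha$.
\end{theorem}
\begin{proof}
We use induction on $D$. First let $D = 1$, and let $0 < \epsilon < 1$. By
Proposition~\ref{prop:matroid}(1) and Theorem~\ref{thm:CY}, there are a group
$G$, subgroups $(G_e)_{e \in E}$ and $\lambda > 0$ such that
$|h_G(S) - \lambda\rk(S)| \le \epsilon\lambda$ for all $S$. Let $\Omega$ be the
set of tuples $(gG_e)_{e \in E}$ with $g \in G$. Then
$|\Omega| \ge 2^{(r-\epsilon)\lambda}$, and we may regard $\Omega$ as a code
over an alphabet of size $\max_e |G:G_e|$. This size is at least $2$ and at
most $2^{(1+\epsilon)\lambda}$.

We pass to a subset on which the dependencies hold exactly. Let $I$ be
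independent. Each pattern that occurs in $\Omega$ on $I$ extends to exactly
$2^{h_G(\cl(I) \mid I)} \le 2^{2\epsilon\lambda}$ patterns on $\cl(I)$. For
each $I$ and each pattern on $I$, select one of these extensions uniformly and
independently at random. Let $\cC$ consist of the words of $\Omega$ that, for
every $I$, agree on $\cl(I)$ with the extension selected for their pattern on
$I$. Then $\cC$ obeys $\cF_1$. There are at most $2^m$ independent sets, so
each word of $\Omega$ lies in $\cC$ with probability at least
$2^{-2^{m+1}\epsilon\lambda}$. For some outcome,
\[
\dim \cC \ge \frac{r - (2^{m+1}+1)\epsilon}{1+\epsilon},
\]
and this tends to $r$ as $\epsilon \to 0$.

Now let $D > 1$. Take a code $\cC_1$ over $\Sigma_1$ that obeys $\cF_1$ and a
code $\cC_2$ over $\Sigma_2$ that obeys $\cF_{D-1}$, with dimensions close to
$r$ and $r^{D-1}$. The $k$-th Cartesian power of a code over $\Sigma$ is a code
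over $\Sigma^k$ that has the same dimension and obeys the same dependencies.
Given a large $k$, choose $j$ with
\[
|\Sigma_1|^j \le |\cC_2|^k < |\Sigma_1|^{j+1},
\]
and fix an injection $\iota : \Sigma_1^j \to \cC_2^k$. For each word
$(y_e)_{e \in E}$ of $\cC_1^j$, form the word indexed by $E^D$ whose
restriction to the block $[e]$ is $\iota(y_e)$. Let $\cC$ be the resulting code
over $\Sigma_2^k$.

The dependencies of $\cF_D$ in which $v$ is the empty word hold because
$\cC_1^j$ obeys $\cF_1$ and $\iota$ is injective. Each of the other
dependencies lies within a single block, and holds because $\cC_2^k$ obeys
$\cF_{D-1}$. Finally,
\[
\dim \cC = \frac{j \log|\cC_1|}{k \log|\Sigma_2|}
= \dim\cC_1 \cdot \frac{j\log|\Sigma_1|}{k\log|\cC_2|} \cdot \dim\cC_2
\ge \frac{j}{j+1} \dim\cC_1 \dim\cC_2,
\]
and $j \to \infty$ as $k \to \infty$.
\end{proof}

\begin{corollary}
\label{cor:separation}
Let $n = m^D$ satisfy $n^c > C_\ell$. Then the linear
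inequality~\eqref{eq:main} holds in every finite group of Sylow depth at most
$\ell$, and fails for some entropy vector. In particular, no class of groups of
bounded Sylow depth is sufficient.
\end{corollary}
\begin{proof}
The first assertion is Theorem~\ref{thm:main}. By Theorem~\ref{thm:codes},
there is a code that obeys $\cF_D$ and has dimension greater than
$C_\ell\, n^{\alpha-c}$. The entropy vector $h$ of a uniformly random codeword
has $\Delta(h) = 0$ and $\sum_x w_x h(x) \le n^\alpha \log|\Sigma|$, while
$h(V) > C_\ell\, n^{\alpha-c} \log|\Sigma|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Group codes for index coding}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Index coding is the special case of network coding in which only one link has
limited capacity. Consider the instance with a message $X_x$ for each
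$x \in V$, and with a receiver for each dependency $S \to T$ in $\cF_D$, who
knows $X_S$ and wants $X_T$. A \emph{solution} consists of independent, uniform,
nonconstant messages and a broadcast symbol $Z$, which is a function of the
messages, such that each receiver can compute $X_T$ from $X_S$ and $Z$. Its
\emph{rate} is the logarithm of the number of values of $Z$, divided by
$\min_x H(X_x)$. Broadcasting $n$ messages of equal size has rate $n$. A
solution is a \emph{group solution over $G$} if the messages and $Z$ are the
cosets $gG_x$ and $gG_Z$ of a uniformly random $g \in G$, for some subgroups
$G_x$ and $G_Z$. This is the usual notion of a group network code~\cite{CG08}.

\begin{theorem}
\label{thm:index}
Let $n = m^D$ satisfy $n^c > C_\ell$. For every $\epsilon > 0$, the instance
above has a solution of rate at most $n - n^\alpha + \epsilon$. Every group
solution over a group of Sylow depth at most $\ell$ has rate at least
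$n - C_\ell\, n^{\alpha - c}$.
\end{theorem}
\begin{proof}
The first part is the standard argument of covering the message space by
translates of a code; see~\cite{ALS08}. By Theorem~\ref{thm:codes}, there is a
code $\cC$ over some $\Z_q$ that obeys $\cF_D$ and has dimension
$d > n^\alpha - \epsilon$. Let the messages be uniform in $\Z_q^k$. The code
$\cC^k$ has density $\mu = q^{-k(n-d)}$ in the group $(\Z_q^k)^V$. A given point
is missed by $t$ random translates of $\cC^k$ with probability at most
$e^{-\mu t}$. Hence some family of at most $1 + \mu^{-1} kn \ln q$ translates
covers the group. Let $Z$ name the first translate in this family that contains
the tuple of messages. Every translate obeys $\cF_D$, so every receiver can
decode. The rate is at most $n - d + o(1)$ as $k \to \infty$.

Now consider a group solution over $G$, and let $\theta = C_\ell\, n^{-c} < 1$.
The function
\[
h(S) = H(X_S \mid Z) = \log|G_Z : G_Z \cap G_S|
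\]
is a group vector of $G_Z$, which has Sylow depth at most $\ell$. The receivers
can decode, so $\Delta(h) = 0$. By Theorem~\ref{thm:main},
\[
H(X_V \mid Z) \le \theta \sum_{x \in V} w_x H(X_x \mid Z)
\le \theta \sum_{x \in V} w_x H(X_x).
\]
The messages are independent and $\theta w_x < 1$, so
\[
H(Z) \ge H(X_V) - H(X_V \mid Z)
\ge \sum_{x \in V} (1 - \theta w_x) H(X_x)
\ge (n - \theta n^\alpha) \min_{x \in V} H(X_x). \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
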